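\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\pa{\partial}
\newcommand\ov{\overline}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbH{\mathbb{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\pp{\mathfrak{p}}
\newcommand\lm{\underline{\mathfrak{m}}}
\newcommand\um{\overline{\mathfrak{m}}}
\newcommand\IH{I\!H}
\newcommand\WH{W\!H}
\newcommand\gb{g_{\cF}}
\newcommand\gc{g_{\cF-c}}
\newcommand\Hom{\operatorname{Hom}}
\renewcommand\Im{\operatorname{Im}}

\title[Hodge cohomology without a parametrix]{Hodge cohomology of foliated boundary and foliated cusp metrics without a parametrix}
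\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gell-Redman and Rochon, extending work of Hausel, Hunsicker and Mazzeo, expressed the $L^2$ harmonic forms of foliated boundary and foliated cusp metrics in terms of intersection cohomology when the boundary carries a good Seifert fibration. We give a short proof in which Hardy's inequality and a truncation of sheaves replace the pseudodifferential parametrix. The proof applies to every Seifert fibration, good or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed manifold, harmonic forms represent cohomology. On an open manifold, the topological meaning of the $L^2$ harmonic forms depends on the geometry at infinity. For cylindrical ends they give the image of relative in absolute cohomology \cite{APS}. For fibred boundary and fibred cusp metrics, Hausel, Hunsicker and Mazzeo \cite{HHM} showed that they give the image of one intersection cohomology group in another. Gell-Redman and Rochon \cite{GR} carried this over to certain foliated boundaries. The purpose of this paper is to give an elementary proof of their theorems, and hence also of the Hodge theorems of \cite{HHM}.

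Let $\ov M$ be a compact $n$-manifold with boundary, $M$ its interior and $x$ a boundary defining function. Suppose that $\pa M$ carries a \textbf{Seifert fibration} $\cF$, that is, a Riemannian foliation with compact leaves. Write $\pi\colon\pa M\to B$ for the projection to the orbifold of leaves, and put
\[
b=\dim B,\qquad f=n-b-1.
\]
The model \textbf{foliated boundary} and \textbf{foliated cusp} metrics are given near $\pa M$ by
\begin{equation}\label{eq:metrics}
\gb=\frac{dx^2}{x^4}+\frac{\pi^*h}{x^2}+\kappa,\qquad \gc=x^2\gb,
\end{equation}
where $h$ is a metric on $B$ and $\kappa$ is a symmetric tensor that is positive definite along the leaves. The general metrics of these types \cite{Rochon} are quasi-isometric to the models, and we allow any metric in these two quasi-isometry classes. The space of closed and coclosed $L^2$ forms of degree $k$ is denoted by $L^2\cH^k(M,g)$.

Collapsing each leaf in $\pa M$ to a point turns $\ov M$ into a compact stratified space $X=M\sqcup B$. As in \cite{HHM,GR}, for $j\in\bbZ$ we set
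\begin{equation}\label{eq:IH}
\IH^k_j(X,B)=
\begin{cases}
H^k(X-B), & j\le -1,\\
\IH^k_{\pp}(X)\ \text{ with }\pp(f+1)=j, & 0\le j\le f-1,\\
H^k(X,B), & j\ge f.
\end{cases}
\end{equation}
Proposition \ref{prop:deligne} shows that the other values of the perversity $\pp$ are irrelevant. Coefficients are real, and $[\,\cdot\,]$ denotes the integer part. With the labelling of \cite{GR}, the two middle perversities correspond to $j=\lm:=[f/2]$ and $j=\um:=[(f-1)/2]$.

\begin{theorem}\label{thm:1}
For every Seifert fibration $\cF$ on $\pa M$, every foliated boundary metric $\gb$ and every $k$, there is a natural isomorphism
\[
L^2\cH^k(M,\gb)\cong
\begin{cases}
\Im\big(\IH^k_{f+\frac{b+1}2-k}(X,B)\to \IH^k_{f+\frac{b-1}2-k}(X,B)\big), & b\text{ odd},\\[4pt]
\IH^k_{f+\frac b2-k}(X,B), & b\text{ even}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:2}
For every Seifert fibration $\cF$ on $\pa M$, every foliated cusp metric $\gc$ and every $k$, there is a natural isomorphism
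\[
L^2\cH^k(M,\gc)\cong\Im\big(\IH^k_{\lm}(X,B)\to\IH^k_{\um}(X,B)\big).
\]
\end{theorem}

\begin{theorem}\label{thm:3}
If in addition $X$ is a Witt space, then the unreduced $L^2$ cohomology satisfies
\[
L^2\cH^k(M,\gc)\cong H^k_{(2)}(M,\gc)\cong\IH^k_{\lm}(X,B).
\]
\end{theorem}

These are Theorems 1--3 of \cite{GR}, except that the first two are proved there only when $\cF$ is \emph{good}, meaning that it lifts to a fibration on a finite cover of $\pa M$. The removal of that hypothesis is left open in \cite{GR}.

The difficulty in Theorems \ref{thm:1} and \ref{thm:2} is that the range of $d$ need not be closed. In \cite{HHM} and \cite{GR} this is overcome with Vaillant's parametrix \cite{Vaillant}, which yields Fredholm properties of $d+\delta$ and asymptotic expansions of harmonic forms. Hunsicker's weighted version \cite{Hunsicker} also rests on a parametrix. Kottke and Rochon \cite{KR}, working with more general metrics, have a softer argument that avoids the Fredholm step, but it still takes the decay of harmonic forms from a parametrix construction.

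We use no estimate on harmonic forms, and we obtain none. The main step, Proposition \ref{prop:key}, says that a closed $L^2$ form with a primitive in $x^{-\epsilon}L^2$ has a primitive in $|\log x|L^2$. Locally on $X$ this is Hardy's inequality, and one auxiliary complex of sheaves makes it global. A cutoff then gives the injectivity half of the theorems, and the surjectivity half is the dual statement. The topological part is also shortened: we compute on a single product chart, with no induction on the depth of $X$ and no analysis on the links of the deeper strata.

Several ingredients are borrowed. The comparison of harmonic forms with two neighbouring weights is the strategy of \cite{HHM}. Lemma \ref{lem:local} is a form of Zucker's K\"unneth calculation \cite{Zucker}, and logarithmic weights appear in this circle of ideas in \cite{Nair}. The closest work in method is Carron's \cite{Carron1,Carron2,Carron3}. The idea of seeking primitives in a slightly larger, ``parabolic'' weighted space is his almost closed range condition, and Lemma \ref{lem:cutoff} is a case of \cite[Lemme 3.1]{Carron1}. He combines this condition with Mayer--Vietoris sequences to treat conical ends and certain QALE manifolds. What we add is the passage from local to global by truncation in Proposition \ref{prop:key}, which we have not found in the literature.

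Apart from standard sheaf theory and functional analysis, we use the local normal form of a Seifert fibration, the Hodge theorem on a closed manifold, and the sheaf description and finite dimensionality of intersection cohomology. No result of \cite{GR} or \cite{HHM} is used.

\section{Seifert fibrations and intersection cohomology}\label{sec:top}

By the local normal form of a Riemannian foliation with compact leaves \cite{Molino}, each $p\in B$ is the centre of a chart
\[
\pi\colon (D\times F)/\Gamma\longrightarrow D/\Gamma\subset B.
\]
Here $D\subset\bbR^b$ is a ball about the origin, $\Gamma\subset O(b)$ is finite, and $F$ is a closed $f$-manifold on which $\Gamma$ acts freely. Rescale $x$ by a constant so that $t:=-\log x\ge1$ on $M$. Then $p$ has a neighbourhood in $X$ whose intersection with $M$ is
\begin{equation}\label{eq:chart}
\big(D\times(T,\infty)_t\times F\big)/\Gamma .
\end{equation}
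After shrinking this neighbourhood, the lift of $\gc$ is quasi-isometric to
\begin{equation}\label{eq:model}
dy^2+dt^2+e^{-2t}g_F,
\end{equation}
where $y$ is the coordinate on $D$ and $g_F$ is any fixed metric on $F$.

The space $X$ is stratified by isotropy. The point $p$ belongs to the stratum $S_\ell$ of codimension $\ell=f+1+e$, where $e$ is the codimension in $D$ of the fixed set $D^\Gamma$. In the chart centred at $p$, this stratum is $D^\Gamma$. Put
\[
U_\ell=X-\bigcup_{\ell'\ge\ell}S_{\ell'},
\]
so that $U_{f+1}=M$ and $U_{n+1}=X$. Let $u_\ell\colon U_\ell\to U_{\ell+1}$ and $\iota\colon M\to X$ be the inclusions.

In Sections \ref{sec:top}--\ref{sec:reduced}, forms and cohomology have coefficients in a flat line bundle $E$, which is either trivial or the orientation bundle of $\ov M$. We usually omit it from the notation. It is needed only for one duality argument, and can be ignored if $M$ is orientable.

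We recall the sheaf description of intersection cohomology \cite{GM}, \cite[Chapter V]{Borel}, in the indexing of \cite{HHM,GR}. A perversity satisfies $\pp(\ell)\le\pp(\ell+1)\le\pp(\ell)+1$. Set $c(\ell)=\ell-2-\pp(\ell)$. Then $\IH^*_\pp(X)$ is the hypercohomology of Deligne's complex
\begin{equation}\label{eq:deligne}
\tau_{\le c(n)}Ru_{n*}\cdots\tau_{\le c(f+1)}Ru_{f+1\,*}E,
\end{equation}
and it is finite dimensional because $X$ is compact. Thus all the groups \eqref{eq:IH} are finite dimensional. In our situation only the first truncation matters. For $q\in\bbZ$, define
\[
\cP_q=\tau_{\le q}R\iota_*E\quad(q\ge0),\qquad \cP_q=\iota_!E\quad(q<0).
\]

\begin{proposition}\label{prop:deligne}
For all $j\in\bbZ$, we have $\IH^*_j(X,B)=\bbH^*(X,\cP_{f-1-j})$.
\end{proposition}

\begin{proof}
Let $q=f-1-j$. By \eqref{eq:chart}, for $s\ge1$ the sheaf $R^s\iota_*E$ is supported on $B$, and on $D/\Gamma$ it is the $\Gamma$-invariant part of the direct image of the constant sheaf $H^s(F;E)$ on $D$. In particular it vanishes for $s>f$, which settles the case $j\le-1$. The case $j\ge f$ is the definition of relative cohomology.

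Now let $0\le j\le f-1$ and $\pp(f+1)=j$. For $\ell=f+1+e$, the growth condition on $\pp$ gives
\[
q\le c(\ell)\le q+e.
\]
Write $\sigma\colon S_\ell\to X$ for the inclusion, and let $\cQ=\tau_{>q}R\iota_*E$. The local cohomology of a constant sheaf on $D$ along the subspace $D^\Gamma$ is concentrated in degree $e$. Since taking $\Gamma$-invariants is exact, $\sigma^!R^s\iota_*E$ is concentrated in degree $e$ for every $s\ge1$. Hence $\sigma^!\cQ$ has no cohomology in degrees $\le q+e$. As $S_\ell$ is disjoint from $M$, we have $\sigma^!R\iota_*E=0$. The triangle $\cP_q\to R\iota_*E\to\cQ$ therefore shows that $\sigma^!\cP_q$ has no cohomology in degrees $\le q+e+1$.

It follows that the restriction map
\[
\cP_q|_{U_{\ell+1}}\longrightarrow Ru_{\ell*}(\cP_q|_{U_\ell})
\]
is an isomorphism on cohomology sheaves in degrees $\le q+e$, and so in degrees $\le c(\ell)$. Its source has no cohomology above degree $q\le c(\ell)$. Thus $\cP_q|_{U_{\ell+1}}\simeq\tau_{\le c(\ell)}Ru_{\ell*}(\cP_q|_{U_\ell})$, which is the recursion defining \eqref{eq:deligne}.
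\end{proof}

For $q\le q'$, restriction to $M$ is a bijection
\begin{equation}\label{eq:unique}
\Hom(\cP_q,\cP_{q'})\longrightarrow\Hom(E,E),
\end{equation}
with morphisms taken in the derived category. For $q<0$ this is the adjunction for $\iota_!$, and for $q\ge0$ it follows from the adjunctions for $\tau_{\le q'}$ and $R\iota_*$. The natural maps between the groups \eqref{eq:IH} are therefore induced by the unique morphisms that are the identity over $M$.

\section{From weighted cohomology to intersection cohomology}\label{sec:weighted}

In this section and the next, $L^2$ is taken with respect to $\gc$, and $d$ is taken in the sense of distributions. Let $\cA$ be the complex of sheaves on $X$ whose sections over $U$ are the forms $\omega$ on $U\cap M$ with $\omega,d\omega\in L^2_{\mathrm{loc}}(U\cap M)$. It is the direct image of a fine resolution of $E$, so it represents $R\iota_*E$.

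For $a\in\bbR$, let $\cL_a\subset\cA$ be defined by requiring that $\omega$ and $d\omega$ lie in $x^aL^2$ near each point of $U$. Define $\cL'_a$ in the same way with $tx^aL^2$ in place of $x^aL^2$. For $\epsilon>0$ we have
\[
\cL_a\subset\cL'_a\subset\cL_{a-\epsilon}\subset\cA,
\]
and these complexes coincide over $M$. They are fine. Indeed, smooth bump functions of $(|y|^2,x)$ in the charts have bounded differential for \eqref{eq:model}, and together with bump functions on $M$ they yield partitions of unity on $X$. Since $X$ is compact, $\bbH^k(X,\cL_a)$ is the \textbf{weighted cohomology}
\[
\WH^k(a)=\frac{\{\omega\in x^aL^2\Omega^k: d\omega=0\}}{\{d\eta:\eta\in x^aL^2\Omega^{k-1},\ d\eta\in x^aL^2\Omega^k\}},
\]
and similarly for $\cL'_a$. Throughout, we write
\[
m=f/2-a,
\]
and we call $\epsilon>0$ \textbf{small} if $[m-\epsilon,m+\epsilon]$ contains no integer, except possibly $m$. This condition is the same for $a$ and for $-a$.

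We prove two statements in this section. The first is the identification of weighted cohomology found in \cite{HHM,GR}. The second replaces the parametrix.

\begin{proposition}\label{prop:weighted}
Suppose that $m\notin\bbZ$, or that $H^m(F;E)=0$ in every chart. Then
\[
\WH^k(a)\cong\IH^k_{[a+f/2]}(X,B).
\]
Under these isomorphisms, inclusions of weighted spaces induce the natural maps.
\end{proposition}

\begin{proposition}\label{prop:key}
Let $a\in\bbR$ be arbitrary and let $\epsilon$ be small. If a closed form $\omega\in x^aL^2\Omega^k$ vanishes in $\WH^k(a-\epsilon)$, then $\omega=d\eta$ for some $\eta\in tx^aL^2\Omega^{k-1}$.
\end{proposition}

Both follow from one calculation of the cohomology sheaves $\cH^k$.

\begin{lemma}\label{lem:local}
The following hold for the stalks at any $p\in B$.
\begin{enumerate}
\item[(i)] The map $\cH^k(\cL_a)\to\cH^k(\cA)$ is bijective for $k<m$, and $\cH^k(\cL'_a)\to\cH^k(\cA)$ is bijective for $k\le m$.
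\item[(ii)] For $k\ge m$ we have $\cH^k(\cL_a)=0$, unless $k=m+1$ and $H^m(F;E)\ne0$.
\item[(iii)] The map $\cH^k(\cL_a)\to\cH^k(\cL'_a)$ is zero for $k>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each stalk is the $\Gamma$-invariant part of a direct limit of complexes of forms on boxes
\[
W=I^b\times(T,\infty)\times F,
\]
where the interval $I\ni0$ shrinks and $T\to\infty$. Direct limits and $\Gamma$-invariants are exact, and the maps in the lemma are induced by equivariant inclusions. It therefore suffices to prove the three assertions for the corresponding complexes on one box $W$.

Decompose a form as $\omega=\sum\omega_i$ according to its degree $i$ along $F$. By \eqref{eq:model}, the squared norm in $t^sx^aL^2$, for $s\in\{0,1\}$, is equivalent to
\begin{equation}\label{eq:norm}
\sum_i\int_W|\omega_i|^2\,e^{2(i-m)t}\,t^{-2s},
\end{equation}
where the pointwise norm and the measure are those of the product metric $dy^2+dt^2+g_F$.

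We first remove the factors $F$ and $I$. Each has $L^2$-bounded operators $P$ and $\Pi$, of degrees $-1$ and $0$, with
\begin{equation}\label{eq:homotopy}
dP+Pd=1-\Pi.
\end{equation}
On $F$, take $\Pi$ to be the harmonic projection and $P=\delta G$, where $G$ is the Green operator. On $I$, fix $\phi\in C_c^\infty(I)$ of integral one. Let $\Pi u=\int\phi u$ on functions and $\Pi=0$ on $1$-forms, and let $P(v\,dy)$ be the primitive $u$ of $v$ with $\int\phi u=0$.

Let these operators act on forms on $W$, with the usual sign rule. Then $P$ anticommutes with the differentials of the other factors, so \eqref{eq:homotopy} holds for smooth forms on $W$. The operators are continuous on $L^2_{\mathrm{loc}}(W)$, so by mollification it holds whenever $\omega,d\omega\in L^2_{\mathrm{loc}}(W)$. They are also bounded for \eqref{eq:norm}, because they act at fixed $t$ and do not raise $i$. By \eqref{eq:homotopy}, they preserve each of our complexes.

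The product of the $b+1$ projections $\Pi$ is thus a projection homotopic to the identity. Its image is the subcomplex
\[
\bigoplus_i C_{i,s}\otimes H^i(F;E),
\]
where $H^i(F;E)$ is represented by harmonic forms, and $C_{i,s}$ is the complex of forms $u$ on $(T,\infty)$ with $u$ and $du$ square integrable against $e^{2(i-m)t}t^{-2s}dt$. Hence the cohomology in degree $k$ is
\begin{equation}\label{eq:kunneth}
\big(H^0(C_{k,s})\otimes H^k(F;E)\big)\oplus\big(H^1(C_{k-1,s})\otimes H^{k-1}(F;E)\big),
\end{equation}
compatibly with the inclusions. For $\cA$, the same argument gives $H^k(F;E)$.

It remains to compute on the half-line. Put $\lambda=i-m$.
\begin{enumerate}
\item[(a)] The group $H^0(C_{i,s})$ consists of the square integrable constants. It is $\bbR$ if $\lambda<0$ or $(\lambda,s)=(0,1)$, and zero otherwise.
\item[(b)] If $\lambda\ne0$, then $H^1(C_{i,s})=0$. Given $v\,dt$, take the primitive $u(t)=\int_T^tv$ if $\lambda<0$, and $u(t)=-\int_t^\infty v$ if $\lambda>0$. Since $t'/t\le1+|t-t'|$, we have
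\[
e^{\lambda t}t^{-s}|u(t)|\le\int_T^\infty(1+|t-t'|)\,e^{-|\lambda||t-t'|}\;e^{\lambda t'}(t')^{-s}|v(t')|\,dt'.
\]
Convolution with an integrable function is bounded on $L^2$, so $u\in C_{i,s}$.
\item[(c)] If $\lambda=0$, then the map $H^1(C_{i,0})\to H^1(C_{i,1})$ is zero, by Hardy's inequality
\[
\int_T^\infty\Big|\frac1t\int_T^tv\Big|^2dt\le4\int_T^\infty|v|^2\,dt.
\]
\end{enumerate}
Inserting (a) and (b) in \eqref{eq:kunneth} gives (i) and (ii). Then (c) gives (iii) in the only degree not covered by (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
Let $q$ be the largest integer less than $m$. If $q\ge0$, parts (i) and (ii) of Lemma \ref{lem:local} show that both arrows in
\[
\cL_a\longleftarrow\tau_{\le q}\cL_a\longrightarrow\tau_{\le q}\cA
\]
are quasi-isomorphisms. If $q<0$, the stalks of $\cL_a$ on $B$ are acyclic, so $\iota_!E\to\cL_a$ is a quasi-isomorphism. In both cases $\cL_a\simeq\cP_q$ by an isomorphism that is the identity over $M$. Since $f-1-q=[a+f/2]$, the result follows from Proposition \ref{prop:deligne} and \eqref{eq:unique}.
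\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $r=[m]$, and define a complex of sheaves $\cT$ by
\[
\cT^k=
\begin{cases}
(\cL'_a)^k, & k\le r,\\
\cL_a^{r+1}+d(\cL'_a)^r, & k=r+1,\\
\cL_a^k, & k\ge r+2.
\end{cases}
\]
Then
\[
\cL_a\subset\cT\subset\cL'_a\subset\cL_{a-\epsilon}.
\]
We claim that $\cT\to\cL_{a-\epsilon}$ is a quasi-isomorphism. Over $M$ the two complexes are equal. At a point of $B$, the definition of $\cT$ gives
\[
\cH^k(\cT)=
\begin{cases}
\cH^k(\cL'_a), & k\le r,\\
\Im\big(\cH^k(\cL_a)\to\cH^k(\cL'_a)\big), & k=r+1,\\
\cH^k(\cL_a), & k\ge r+2.
\end{cases}
\]
By Lemma \ref{lem:local}, this maps bijectively to $\cH^k(\cA)$ for $k\le r$ and vanishes for $k>r$. The same is true of $\cH^k(\cL_{a-\epsilon})$, by that lemma applied to the weight $a-\epsilon$, because $r<m+\epsilon<r+1$. This proves the claim.

Consequently, in the sequence
\[
\WH^k(a)\longrightarrow\bbH^k(X,\cT)\longrightarrow\bbH^k(X,\cL'_a)\longrightarrow\WH^k(a-\epsilon),
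\]
the composite of the last two maps is bijective. The class of $\omega$ vanishes in the last group, hence in the second, hence in the third. As $\cL'_a$ is fine, this means that $\omega=d\eta$ for a global section $\eta$ of $\cL'_a$.
\end{proof}

\section{From weighted cohomology to reduced $L^2$ cohomology}\label{sec:reduced}

Let $Z^k_a$ be the space of closed forms in $x^aL^2\Omega^k$, and let $N^k_a\subset Z^k_a$ be the closure of $d\,C_c^\infty\Omega^{k-1}(M)$ in $x^aL^2\Omega^k$. The quotient $Z^k_a/N^k_a$ is the reduced cohomology of weight $a$.

\begin{lemma}\label{lem:cutoff}
If $\eta\in tx^aL^2\Omega^{k-1}$ and $d\eta\in x^aL^2\Omega^k$, then $d\eta\in N^k_a$.
\end{lemma}

\begin{proof}
Let $\chi_R=\chi(t/R)$, where $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and equal to $0$ on $[2,\infty)$. The form $\chi_R\eta$ has compact support, so $d(\chi_R\eta)\in N^k_a$ by mollification. Since $|dt|$ is bounded, $|d\chi_R|\le C/t$ with $C$ independent of $R$, and $d\chi_R$ is supported in $\{t\ge R\}$. By dominated convergence,
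\[
d(\chi_R\eta)=\chi_R\,d\eta+d\chi_R\wedge\eta\longrightarrow d\eta
\]
in $x^aL^2$ as $R\to\infty$.
\end{proof}

In particular, the forms that vanish in $\WH^k(a)$ make up a dense subspace of $N^k_a$. This subspace is the range of a closed operator, so it is closed if it has finite codimension in $Z_a^k$. Therefore
\begin{equation}\label{eq:closed}
\dim\WH^k(a)<\infty\quad\Longrightarrow\quad\WH^k(a)=Z^k_a/N^k_a.
\end{equation}

\begin{theorem}\label{thm:reduced}
For every $a\in\bbR$ and small $\epsilon$, the inclusion $Z^k_a\subset Z^k_{a-\epsilon}$ induces an isomorphism
\[
Z^k_a/N^k_a\longrightarrow\Im\big(\WH^k(a+\epsilon)\to\WH^k(a-\epsilon)\big).
\]
\end{theorem}

\begin{proof}
The groups $\WH^k(a\pm\epsilon)$ are finite dimensional by Proposition \ref{prop:weighted}. By \eqref{eq:closed}, the inclusions induce continuous maps of Hilbert spaces
\[
\WH^k(a+\epsilon)\xrightarrow{\ \alpha\ }Z^k_a/N^k_a\xrightarrow{\ \beta\ }\WH^k(a-\epsilon).
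\]
We must show that $\beta$ is injective and $\alpha$ is surjective. Proposition \ref{prop:key} and Lemma \ref{lem:cutoff} give
\begin{equation}\label{eq:inj}
Z^k_a\cap N^k_{a-\epsilon}=N^k_a,
\end{equation}
which is the injectivity of $\beta$.

Let $\check E$ be the tensor product of $E$ with the orientation bundle, and let $\check Z$, $\check N$ be the corresponding spaces of $\check E$-valued forms. The pairing $\int_M\omega\wedge\psi$ identifies the dual of $x^aL^2\Omega^k(E)$ with $x^{-a}L^2\Omega^{n-k}(\check E)$. A form is closed exactly when it annihilates the differentials of test forms. Hence, for every weight $a$, the closed subspaces $Z^k_a$ and $\check N^{n-k}_{-a}$ are each other's annihilators.

Suppose that $\psi\in x^{-a}L^2\Omega^{n-k}(\check E)$ annihilates $Z^k_{a+\epsilon}$. Viewed as an element of $x^{-a-\epsilon}L^2$, it then lies in $\check N^{n-k}_{-a-\epsilon}$, and in particular it is closed. Applying \eqref{eq:inj} with coefficients $\check E$ and weight $-a$, we find that $\psi\in\check N^{n-k}_{-a}$. So $\psi$ annihilates $Z^k_a$. By the Hahn--Banach theorem, $Z^k_{a+\epsilon}$ is dense in $Z^k_a$. The image of $\alpha$ is thus both dense and finite dimensional, and $\alpha$ is surjective.
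\end{proof}

\section{Proofs of the main theorems}

We now take $E$ to be trivial. The conformal relation in \eqref{eq:metrics} gives
\[
L^2\Omega^k(M,\gb)=x^{n/2-k}L^2\Omega^k(M,\gc).
\]
So for both types of metric $g$ we have $L^2\Omega^k(M,g)=x^aL^2\Omega^k$ with equivalent norms, where $a=n/2-k$ for $\gb$ and $a=0$ for $\gc$. A form is coclosed exactly when it is $g$-orthogonal to $d\,C^\infty_c\Omega^{k-1}(M)$, and a closed and coclosed form is smooth by interior elliptic regularity. Thus $L^2\cH^k(M,g)$ is the $g$-orthogonal complement of $N^k_a$ in $Z^k_a$, and
\begin{equation}\label{eq:harmonic}
L^2\cH^k(M,g)\cong Z^k_a/N^k_a.
\end{equation}
Since $2a\in\bbZ$, the value $\epsilon=\frac14$ is small. Theorem \ref{thm:reduced} and Proposition \ref{prop:weighted} now give
\begin{equation}\label{eq:final}
L^2\cH^k(M,g)\cong\Im\Big(\IH^k_{[a+\frac f2+\frac14]}(X,B)\to\IH^k_{[a+\frac f2-\frac14]}(X,B)\Big).
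\end{equation}
The isomorphism sends a harmonic form to its class in $\WH^k(a-\frac14)$.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Here $a+\frac f2=f+\frac{b+1}2-k$. If $b$ is odd, the two indices in \eqref{eq:final} are $f+\frac{b+1}2-k$ and $f+\frac{b-1}2-k$. If $b$ is even, both equal $f+\frac b2-k$, and the map is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Here $a=0$, and the two indices in \eqref{eq:final} are $\lm$ and $\um$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The Witt condition requires the middle perversity intersection cohomology of each even-dimensional link to vanish in the middle degree. In any chart, a generic point of $D$ has trivial isotropy, and its link in $X$ is $F$. So either $f$ is odd or $H^{f/2}(F)=0$ in every chart. Proposition \ref{prop:weighted} therefore applies with $a=0$ and gives
\[
H^k_{(2)}(M,\gc)=\WH^k(0)\cong\IH^k_{\lm}(X,B).
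\]
This group is finite dimensional, so it is isomorphic to $L^2\cH^k(M,\gc)$ by \eqref{eq:closed} and \eqref{eq:harmonic}.
\end{proof}

\section{An example}

Let $\ov M$ be the closed unit ball in $\mathbb{C}^2$. Foliate $\pa M=S^3$ by the orbits of the circle action
\[
(z_1,z_2)\mapsto(e^{i\mu\theta}z_1,e^{i\nu\theta}z_2),
\]
where $\mu$ and $\nu$ are coprime positive integers, not both equal to $1$. Some leaf has nontrivial holonomy and $S^3$ is simply connected, so this Seifert fibration is not good. The leaf space $B$ is homeomorphic to $S^2$, and $b=2$, $f=1$.

Theorem \ref{thm:1} gives $L^2\cH^k(M,\gb)\cong\IH^k_{2-k}(X,B)$. For $k\le1$ this is $H^k_c(M)=0$, and for $k\ge3$ it is $H^k(M)=0$. For $k=2$ it is the cohomology of $\cP_0=\iota_*\bbR=\bbR_X$, and the exact sequence of the pair $(X,B)$ gives $H^2(X)\cong H^2(B)\cong\bbR$. Every foliated boundary metric for this foliation therefore has, up to scale, exactly one $L^2$ harmonic form, and that form has degree two.

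\end{document}
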